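\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand\op[1]{\operatorname{#1}}
\newcommand\E{\mathcal{E}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\p{\partial}
\newcommand\fr[1]{\mathfrak{#1}}
\newcommand\g{\fr g}
\newcommand\h{\fr h}
\newcommand\m{\fr m}
\newcommand\n{\fr n}
\newcommand\s{\fr s}
\newcommand\kk{\fr k}
\newcommand\N{\fr N}
\newcommand\sym{\op{sym}}
\newcommand\gr{\op{gr}}
\newcommand\ad{\op{ad}}
\newcommand\lan[1]{\langle #1\rangle}

\begin{document}

\title[Symmetry dimensions of Monge equations]{Monge equations and rank 2 distributions:\\
{\em symmetry dimensions, gaps, normal forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all dimensions that the symmetry algebra of a nondegenerate Monge equation of orders $(m,n)$ can have at a generic point, and we do the same for rank 2 distributions with growth $(2,1,2,\dots)$ in any dimension $N\ge6$. With two explicit exceptions, an equation with at least $m+n+5$ symmetries is linear in one unknown and quadratic in the other, and this threshold is sharp. We also classify the submaximally symmetric rank 2 distributions.
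\end{abstract}

\maketitle

\section*{Introduction and main results}

In 1910 E.\,Cartan \cite{C} studied the equations $y'=F(x,y,z,z',z'')$ with $F_{z''z''}\ne0$. He found that they have at most 14 symmetries, and that the next possible number is 7. A century later Anderson and Kruglikov \cite{AK} extended the first of these facts to the Monge equations
\begin{equation}\label{E}
y^{(m)}=F\bigl(x,y,\dots,y^{(m-1)},z,\dots,z^{(n)}\bigr),\qquad F_{z^{(n)}z^{(n)}}\ne0 .
\end{equation}
Throughout, $1\le m\le n$ and $(m,n)\ne(1,1),(1,2)$. Internally, (\ref{E}) is a rank 2 distribution on a manifold $\E$ of dimension $m+n+2$. The main theorem of \cite{AK} says that $\dim\sym(\E)$ is at most $2n+5$ for $m=1$ and at most $2n+4$ for $m>1$, with equality only for the flat model $y^{(m)}=(z^{(n)})^2$.

For general rank 2 distributions with growth vector $(2,1,2,\dots)$ in dimension $N\ge6$ the maximum is $2N-1$. Doubrov and Zelenko \cite{DZ1} proved this for distributions of maximal class, and Day and Zelenko \cite{DaZ} recently removed that assumption.

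Less is known below the maximum. Kruglikov \cite{K2} showed that the next value for $N=6$ is 9, and sketched analogs in higher dimensions. Doubrov and Zelenko \cite{DZ2} obtained the bound $2N-3$, together with the models attaining it, provided that one of the generalized Wilczynski invariants is nonzero. When $m=1$ and $F$ does not involve $y$, the question concerns Lagrangians, and the most symmetric Lagrangians are known to be quadratic, see \cite{O,DZ2}.

Here we find all possible dimensions. Everything is smooth and local, and $\sym$ denotes the algebra of germs of infinitesimal internal symmetries at a generic point. Equivalences are also understood near generic points.

\begin{theorem}\label{T1}
The values of $\dim\sym(\E)$ for equations (\ref{E}) with given $(m,n)$ are exactly
$$
\begin{array}{ll}
0,1,\dots,n+5,\quad 2n+2,\quad 2n+3,\quad 2n+5&\text{ if }m=1,\\[2pt]
0,1,\dots,2n+4&\text{ if }m>1.
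\end{array}
$$
In particular, the submaximal dimension is $2n+3$ for every $(m,n)$.
\end{theorem}

So for $m=1$ there is a second gap, whose length grows with $n$. It is explained by the following structure theorem.

\begin{theorem}\label{T2}
Let $\dim\sym(\E)\ge m+n+5$. Then exactly one of the following holds.

{\rm(a)} $\E$ is equivalent to an equation
\begin{equation}\label{LQ}
y^{(m)}+a_1(x)y^{(m-1)}+\dots+a_m(x)y=G(x,z,\dots,z^{(n)}),
\end{equation}
where $G$ is a polynomial of degree 2 in $z,\dots,z^{(n)}$. For $m=1$ it can be taken in the form $y'=\sum_{j=0}^nc_j(x)(z^{(j)})^2$.

{\rm(b)} $n=4$, $m\le2$, $\sym(\E)\simeq\fr{sp}(4,\R)\oplus\R^{m-1}$, and $\E$ is equivalent to
\begin{equation}\label{EX}
10\,y^{(m)}=\bigl(y^{(m-1)}\bigr)^2+4\,y^{(m-1)}w-w^2,\qquad w=z^{(4)}/z'''.
\end{equation}

For all $m<n$ the hypothesis is sharp: $y^{(m)}=(z^{(n)})^{(m+1)/(n+1)}$ has $m+n+4$ symmetries and is of neither type.
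\end{theorem}

The last theorem assumes neither a Monge form nor anything about Wilczynski invariants.

\begin{theorem}\label{T3}
Let $\Delta$ be a completely non-holonomic rank 2 distribution with growth vector $(2,1,2,\dots)$ in dimension $N=n+3\ge6$. Then $\dim\sym(\Delta)\ge2N-3$ if and only if $\Delta$ is equivalent to the distribution of
\begin{equation}\label{CC}
y'=(z^{(n)})^2+c_{n-1}(z^{(n-1)})^2+\dots+c_0z^2,\qquad c_j\in\R .
\end{equation}
The values of $\dim\sym(\Delta)$ are exactly $0,1,\dots,2N-3$ and $2N-1$.
\end{theorem}

The equivalences among the models (\ref{CC}) are described in \cite{DZ2}. For $m>1$ we do not list the submaximal equations beyond what Theorem \ref{T2} gives, and we do not treat non-generic points.

As in \cite{K1,K2}, we regard the symmetry algebra as a filtered deformation of a subalgebra of the Tanaka algebra. We do not compute deformation cohomology. Instead we take at each point the symmetry that vanishes there to the highest order, and show that these fields span a 2-step nilpotent ideal. Sections \ref{S1} and \ref{S2} are preparatory, Section \ref{S3} constructs the ideal, Section \ref{S4} derives the normal forms, and Section \ref{S5} realizes all the dimensions.

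\section{Symmetries and their symbols}\label{S1}

\subsection{The filtration}
Let $\Delta$ be as in Theorem \ref{T3}, with weak derived flag $\Delta_i$. Let $\m=\oplus_{i<0}g_i$ be its Carnot algebra at a point $p$, and $\g=\oplus g_i$ the Tanaka prolongation, which is finite-dimensional \cite{AK}. We call $\Delta$ flat if it is equivalent to the left-invariant distribution $g_{-1}$ on $\exp\m$; the symmetry algebra is then $\g$ \cite{T}.

The Lie equation of $\Delta$ has finite type \cite{K1}, so the sheaf of symmetries is locally constant on an open dense set. We work on a domain where it is a constant algebra $\s$. The word ``generic'' allows us to discard closed nowhere dense sets finitely many times.

The weighted order of vanishing at $p$ gives a finite filtration $\s^i=\s^i_p$. Here $\s^0$ is the isotropy algebra, $\s^{-i}=\{\xi:\xi(p)\in\Delta_i\}$ for $i>0$, and $\h=\gr\s$ is a graded subalgebra of $\g$ \cite[Theorem 3]{K1}. The leading term of a symmetry is called its symbol. If $\s$ is transitive, the triple $(\s,\s^{-1},\s^0)$ determines the germ of $\Delta$.

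For the full symmetry algebra of a parabolic geometry, the next lemma has an analog in \cite{KT}.

\begin{lem}\label{L}
For any subspace $J$ of $\s$ or $\s_\CC$ we have $[\m,\gr J]\subset\gr J$ at generic points.
\end{lem}

\begin{proof}
Choose $p$ so that all $\dim(J\cap\s^i_q)$ are constant for $q$ near $p$. Use privileged coordinates at $p$ \cite{B}, with dilations $\delta_t$. As $t\to0$, $\delta_t^*\Delta$ tends to the flat distribution on $\exp\m$, and $\delta_t^*J$ tends to $\hat J=\gr J$, with all derivatives on compact sets.

Put $\g^i=\oplus_{j\ge i}g_j$. The filtration of $\g$ at $a\in\exp\m$ is $\op{Ad}_a\g^i$. Having order $\ge i$ at $a$ is a closed linear condition, so
$$\dim(\hat J\cap\op{Ad}_a\g^i)\ge\dim(\hat J\cap\g^i).$$
Since $\op{Ad}_a-1$ lowers degrees, the projection to degrees $\ge i$ is injective on $\op{Ad}_a\g^i$. It therefore maps $\hat J\cap\op{Ad}_a\g^i$ onto $\hat J\cap\g^i$. The only possible preimage of $u\in\hat J\cap g_i$ is $\op{Ad}_au$, so $\op{Ad}_au\in\hat J$.
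\end{proof}

\subsection{Monge equations}\label{S12}
Write $y_i,z_j$ for the jet coordinates, $D$ for the total derivative, and $J^k$ for the space of $k$-jets of $z(x)$. We use two further results of \cite{AK}.

\smallskip
(A) The Carnot algebra $\fr f_{m,n}$ of (\ref{E}) does not depend on $F$. Its prolongation $\fr t_{m,n}$ is spanned by
$$X,\qquad Z_j\ (0\le j\le2n-m),\qquad Y_i\ (0\le i<m)$$
of degrees $-1$, $j-n-1$, $i-m-2$, by a plane $\fr a=\{T_{\alpha,\beta}\}$ of degree 0, and, for $m=1$ only, by an element $S$ of degree 1. Here $Z_n$ corresponds to $\p_{z_n}$ and $Y_i$ to $\p_{y_i}$.

We have $[X,Z_j]=Z_{j-1}$ and $[X,Y_i]=Y_{i-1}$, where $Z_{-1}=Y_{-1}=0$. The space $\fr y=\lan{Y_i}$ is central in the ideal $\n=\lan{Z_j}\oplus\fr y$, and $[\n,\n]=[Z_n,\n]=\fr y$. Also $[Z_a,Z_b]=0$ for $a,b\ge n$. The element $T_{\alpha,\beta}$ has eigenvalues
\begin{equation}\label{W}
\alpha\ \text{ on }X,\qquad\beta+(n-j)\alpha\ \text{ on }Z_j,\qquad2\beta+(m-i)\alpha\ \text{ on }Y_i .
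\end{equation}
The grading element is $E=T_{-1,-1}$. For $m=1$ the ideal $\n$ is Heisenberg, and $\lan{X,T_{1,-1/2},S}\simeq\fr{sl}_2$ acts irreducibly on $\lan{Z_j}$.

\smallskip
(B) Internal equivalences and symmetries extend to Lie transformations of the mixed jet space $J^{m,n}$. For $m=n$ these are point transformations. For $m<n$ they consist of a contact transformation of $J^1$ and a substitution $y\mapsto\tilde y(x,y,z,\dots,z_{n-m})$.

By the prolongation formula, a symmetry therefore has
\begin{equation}\label{AF}
\delta z_n=Az_n+A'y_m+B,\qquad\delta y_m=Cy_m+C'z_n+B',
\end{equation}
where the coefficients are functions on $J^{m-1,n-1}$, and $A'=0$ if $m<n$. Finite transformations act on the $(y_m,z_n)$-planes by affine maps of the same shape. For $m<n$ they thus preserve the class (\ref{E}) and the property $F_{z_nz_nz_n}=0$.

\smallskip
Now let $\Delta$ be any distribution with Carnot algebra $\fr f_{m,n}$. Lemma \ref{L} has two immediate consequences.
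\begin{itemize}
\item[(i)] If $E\in\h$, then $\Delta$ is flat. Indeed, $\m=[\m,E]\subset\h$, and the eigenspaces of a lift of $E$ to $\s^0$ identify $\s$ with $\h$ as filtered algebras.
\item[(ii)] If $\h_1=0$, then $\h_i=0$ for all $i>0$. If $\h_1\ne0$, then $Z_{n+1},Z_n\in\h$. To see this, bracket a nonzero element $aS+cZ_{n+2}\in\h_1$ with $Z_n$ if $a\ne0$, and with $X$ if $a=0$.
\end{itemize}
Put $\n_r=\lan{Z_0,\dots,Z_r}\oplus\fr y$.

\begin{prop}\label{P1}
Let $\Delta$ be non-flat, with Carnot algebra $\fr f_{m,n}$ and $\dim\s\ge m+n+5$. Then $\h=\n_r\oplus\fr b$, where $n+2\le r\le2n-m$ and $\fr b$ is a graded subspace of $\lan{X,T}$ for some $T\in\fr a$. In particular, $n\ge m+2$ and $\dim\s\le2n+3$.
\end{prop}

\begin{proof}
We have $\dim\s^0\ge3$, while $\dim\h_0\le2$ by (i). Hence $\h_1\ne0$.

Suppose that $S+cZ_{n+2}\in\h$, so $m=1$. Bracketing with $Z_{n+1}\in\h$ gives $Z_{n+2}\in\h$. Thus $S\in\h$ and $\h\supset\fr{sl}_2\ltimes\n$, with equality by (i). Lift $T_{1,-1/2}$ to $H\in\s^0$. Its eigenvalues $\pm1$ are simple. The bracket of the corresponding eigenvectors lies in $\s^0$ and has weight zero, so it is a nonzero multiple of $H$.

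Thus $\fr{sl}_2\subset\s$, and as a module $\s=\fr{sl}_2\oplus W\oplus\R\tilde Y$ with $W$ irreducible of dimension $2n$. All irreducible summands of $\Lambda^2W$ have dimension $1$ modulo $4$, so $[W,W]=\R\tilde Y$. The element $\tilde Y$ acts on $W$ by a scalar, which vanishes because $\ad\tilde Y$ is traceless. So $\s\simeq\h$. Since $\s^0$ and $\s^{-1}$ are spanned by the corresponding eigenvectors of $H$, the distribution is flat, a contradiction.

Hence $\h_1=\lan{Z_{n+2}}$. Let $r$ be maximal with $Z_r\in\h$. Then $\n_r\subset\h$ by Lemma \ref{L}, and $\fr a\not\subset\h$ by (i).
\end{proof}

\section{Tanaka algebras with two generators}\label{S2}

We now show that only one Carnot algebra is relevant to Theorem \ref{T3}. The Levi decomposition has been applied to Tanaka prolongations in a similar way in \cite{MN,K3}.

\begin{prop}\label{P2}
Let $\m$ have growth vector $(2,1,2,\dots)$ and dimension $N\ge6$. If $\dim\g\ge2N-3$, then $\m\simeq\fr f_{1,N-3}$.
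\end{prop}

\begin{proof}
Suppose first that $g_1=0$. Then $N-3\le\dim g_0\le4$. Up to a character, $g_{-4}$ is a nonzero quotient of the $g_0$-module $S^2g_{-1}$. If $g_0=\fr{gl}_2$, then $\dim g_{-4}=3$ and $N\ge8$, which is impossible. So $N=6$ and $g_0$ is a Borel subalgebra. It preserves a unique hyperplane in $S^2g_{-1}$, and this gives $\m\simeq\fr f_{1,3}$.

Now let $g_1\ne0$. Denote by $\fr v$ the nilradical of $\g$ and by $\fr l$ a graded Levi factor \cite{MN}. As $\g$ contains the grading element, $g_i=\fr l_i\oplus\fr v_i$ for $i\ne0$. If $\fr v_{-1}=0$, then $\m\subset\fr l$ and the radical vanishes. Then $\g$ is semisimple of rank $\le2$, and the growth vector forces $\g$ to be of type $G_2$ with $N=5$. So $\fr v_{-1}\ne0$, and therefore $\fr l_{>0}=\fr l_1$ has dimension $\epsilon\le1$.

The space $\fr v_0$ consists of nilpotent operators on the plane $g_{-1}$, so $\dim\fr v_0\le1$. If $\epsilon=1$, let $Z$ span $\fr v_{-1}$ and $X$ span $\fr l_{-1}$. If $\epsilon=0$, then $\fr v_1\ne0$ and hence $\fr v_0\ne0$; let $Z$ span the kernel of $\fr v_0$ and complete it to a basis by $X$. In both cases $g_0$ preserves $\lan Z$, $[\fr v_0,Z]=0$ and $[\fr v_0,X]\subset\lan Z$.

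Thus $g_0$ is solvable, so $\fr l_0$ is Abelian. Then $[g_0,g_0]$ lies in the radical and acts nilpotently, so it lies in $\fr v$. With $\rho=\dim\fr v_{\ge0}$ we get
\begin{equation}\label{D}
\dim\g\le N+2+\epsilon+\rho .
\end{equation}

We claim that $[\fr v_i,Z]=0$ for all $i\ge0$. If this holds below $i$, then $\ad_X^i$ embeds $\fr v_{i-1}$ into $\lan Z$. If $[u,Z]\ne0$ for some $u\in\fr v_i$, the ideal $J$ generated by $Z$ satisfies $J\subset[\fr v,J]$. This contradicts the nilpotency of $\fr v$.

Consequently there is a chain $e_a=\ad_X^ae_0$ such that $e_0,\dots,e_{\rho-1}$ span $\fr v_{\rho-1},\dots,\fr v_0$ and $e_\rho=Z$. By the Leibniz rule,
\begin{equation}\label{LB}
[e_a,e_{s-a}]=(-1)^a[e_0,e_s]\ \text{ if $X$ commutes with all }[e_b,e_{s-1-b}].
\end{equation}
For $s<\rho$ we have $[e_0,e_s]=0$, by degree and nilpotency. For $\rho\le s\le2\rho$ we have $[e_{s-\rho},e_\rho]=0$. By induction $[e_a,e_b]=0$ for $a+b\le2\rho$, and
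$$[e_a,e_{2\rho+1-a}]=(-1)^{a-\rho}Y,\qquad Y=[Z,[X,Z]].$$
The vectors $Y$ and $e_{\rho+2}$ form a basis of $g_{-3}$. Let $e_k$ be the last nonzero term of the chain. Then $k=2\rho+1+t$ with $t\ge0$. The vectors $X,e_\rho,\dots,e_k,Y$ are independent, so $N\ge\rho+t+4$.

We show next that $t\le1$, $\rho\ge1$ and $[X,Y]=0$.

Let $\epsilon=1$. For the algebra $\fr{sl}_2$ generated by $\fr l_{\pm1}$, the vector $e_0$ is a highest vector of weight $k$. Then $Y=\pm[e_0,e_{2\rho+1}]$ is a highest vector of weight $2t$. They generate different irreducible modules, so $N\ge\rho+3t+4$. Now (\ref{D}) gives $\dim\g\le2N-1-3t$. Hence $t=0$ and $[X,Y]=0$. Also $\rho\ge1$, since $k\ge\rho+2$.

Let $\epsilon=0$. Then $\rho\ge2$, and (\ref{D}) gives $\dim\g\le2N-2-t$, so $t\le1$. Put $w_a=[e_a,e_{2\rho+2-a}]$. We have $w_a+w_{a+1}=(-1)^{a-\rho}[X,Y]$ and $w_{\rho+1}=0$, whence $w_0=\pm(\rho+1)[X,Y]$. If $t=0$, then $w_0=0$ and we are done. If $t=1$, all our inequalities are equalities. So $X,e_\rho,\dots,e_k,Y$ is a basis of $\m$, and $g_0$ contains the operator $X\mapsto0$, $Z\mapsto Z$. Its eigenspace of weight 2 in $\m$ is $\lan Y$, so again $[X,Y]=0$.

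Now (\ref{LB}) gives $[e_a,e_b]=0$ for $a+b=2\rho+2$, because $w_{\rho+1}=0$. The same follows for all larger $a+b$, because $k\le2\rho+2$. Finally, $[Z,Y]=\pm[e_0,[e_\rho,e_{2\rho+1}]]=0$. So $\m$ is spanned by $X,e_\rho,\dots,e_k,Y$, and its only nonzero brackets are $[X,e_a]=e_{a+1}$ and $[e_\rho,e_{\rho+1}]=Y$. This is $\fr f_{1,N-3}$.
\end{proof}

\section{The nilpotent ideal}\label{S3}

In this section $\Delta$ is non-flat, and we are in one of two situations:
\begin{itemize}
\item[(M)] $\Delta$ comes from (\ref{E}) and $\dim\s\ge m+n+5$;
\item[(G)] $\Delta$ has Carnot algebra $\fr f_{1,n}$, $n\ge3$, and $\dim\s\ge2n+3$.
\end{itemize}
Proposition \ref{P1} applies in both. In case (G) it gives $r=2n-1$ and $\dim\fr b=2$.

In case (M), let $\bar\s$ be the projection of $\s$ to contact fields on $J^1$, and let $\kk$ be the kernel. Since $\kk$ is tangent to the fibers of $\E\to J^n$, the negative part of $\gr\kk$ lies in $\fr y$. By Lemma \ref{L}, $\gr\kk\subset\fr y$.

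Let $\xi_q$ span the last nonzero term of the filtration at $q$. It has symbol $Z_r$ and is ad-nilpotent. Let $\N$ be the span of all the $\xi_q$. We shrink the domain so that $\dim\N$ is minimal; then every open subset gives the same span. The local flows of symmetries permute the lines $\R\xi_q$, so $\N$ is an ideal.

\begin{prop}\label{P3}
Either $\N$ is nilpotent and $\gr\N=\n_r$, or we are in case {\rm(M)} and the conclusion {\rm(b)} of Theorem \ref{T2} holds.
\end{prop}

\begin{proof}
Suppose first that $\N$ lies in the radical. Being spanned by ad-nilpotent elements, it lies in the nilradical. So $\gr\N\subset\n_r\oplus\lan X$, and $\gr\N\supset\n_r$ by Lemma \ref{L}. If $X\in\gr\N$, then $\N$ is transitive. All $\xi_q$ are then proportional modulo $[\N,\N]$, which forces $\dim\N=1$. This is absurd, so $\gr\N=\n_r$.

Otherwise there are a generic $p$ and a simple quotient $\fr l=\s_\CC/I$ with $\xi_p\notin I$. The ideal $\gr I$ of $\h_\CC$ is an $\m$-submodule not containing $Z_r$.

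\smallskip
{\em Step 1: $Z_{r-1}\notin\gr I$ and $\fr l\ne\fr{sl}_2$.}
Let $\fr u\subset\s^0_\CC$ be the preimage of $\lan{Z_{n+1}}\subset\h_0$. It is a subalgebra of ad-nilpotent elements, and $[\s^{-1},\xi_p]\subset\fr u$. If $Z_{r-1}\in\gr I$, then $\gr I\supset\n_{r-1}$. So $\s_\CC=I+\s^{-1}_\CC$ and $\fr u\subset I+\CC\xi_p$. Then $\xi_p$ spans an ideal of $\fr l$, which is impossible. Therefore $Z_{r-1}\notin\gr I$, the image of $\fr u$ in $\fr l$ has dimension $\ge2$, and $\fr l\ne\fr{sl}_2$.

\smallskip
{\em Step 2: if $0\ne T_{\alpha,\beta}\in\fr b$, then $\alpha\ne0$ and $\fr y\not\subset\gr I$.}
The spectrum of $T_{\alpha,\beta}$ on $\h_\CC/\gr I$ is the spectrum of an inner derivation of $\fr l$, so it is symmetric about zero. If $\alpha=0$, it lies in $\{0,\beta,2\beta\}$ and contains $\beta$, a contradiction. So we take $\alpha=1$, and then $X\in\fr b$.

An element of $\gr I$ with a component along $X$ or $T_{1,\beta}$ would produce $Z_{r-1}\in\gr I$. Hence $\gr I\subset\n_{r-2}$. If $\fr y\subset\gr I$, then by (\ref{W}) the spectrum consists of $0$, $1$ and a progression with step 1 and length $\dim\fr l-2\ge6$. By symmetry this progression contains $-1$ and does not contain $1$. So it contains $-2$, whereas $2$ is not an eigenvalue. This is a contradiction.

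\smallskip
{\em Step 3: case {\rm(G)} is impossible.}
Here $\n_r$ is Heisenberg, so Step 2 gives $I=0$. The trace of $T_{1,\beta}$ on $\h$ is $n+2+(2n+2)\beta$. It must vanish, so $-1<\beta<0$. By (\ref{W}), $-1$ is then not an eigenvalue, although $1$ is.

\smallskip
{\em Step 4: case {\rm(M)}.}
The elements of $\kk$ are families of vector fields on the $y$-line, so all simple subalgebras of $\kk$ are $\fr{sl}_2$. The same holds for $\bar\s$ if it is intransitive on $J^1$. Indeed, an invariant can be taken as the contact coordinate $x$, and then the fields have the form $\phi(x,z)\p_z$.

For transitive $\bar\s$ we use Lie's classification \cite{O,DK}. It says that either all simple factors of a Levi subalgebra of $\bar\s_\CC$ are $\fr{sl}_2$, or $\bar\s_\CC$ is the projective algebra $\fr{sl}_3$ of the plane, or $\bar\s_\CC$ is $\fr{sp}_4$ acting on $\mathbb P^3$. By Step 1, $\fr l=\bar\s_\CC$ is one of the last two, and $I=\kk_\CC$.

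Put $k=2$ for $\fr{sl}_3$ and $k=3$ for $\fr{sp}_4$. The curve $z=x^k$ is preserved by a principal $\fr{sl}_2=\lan{e,h,f}$. We normalize $h$ so that $e,f$ have weights $1,-1$. Then $\fr l=\fr{sl}_2\oplus\lan{v_{-k},\dots,v_k}$, where $v_j$ has weight $j$ and its generating function restricts to $x^{k+j}$ on the curve. For $n\le2k$ the $n$-jet of this curve at $0$ thus has an open dense orbit in $J^n$, with isotropy
$$\fr q=\lan{h,\ e,\ v_j:j>n-k}.$$
With $d=\dim\kk\le m$ we have $2k+4=\dim\s-d\ge n+5+m-d$. In particular $n<2k$.

If $d=m$, then $\kk$ is transitive on the fibers of $\E\to J^n$, so $\s^0_\CC$ maps onto $\fr q\ni h$. Then $\fr b\cap\fr a\ne0$ and $\gr I=\fr y$, contrary to Step 2. So $d<m$, which gives $k=3$ and $n\le4$. The case $n=3$ is excluded by $\dim\s\le2n+3$. Hence $n=4$, $m\le2$ and $d=m-1$. The only real form of $\fr{sp}_4$ with such an action is the split one, so $\s=\fr{sp}(4,\R)\oplus\kk$.

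\smallskip
{\em Step 5: uniqueness in this case.}
The algebra $\s^0$, of dimension $\ge3$, embeds in $\fr q=\lan{h,e,v_2,v_3}$. The plane $\Delta$ projects isomorphically to the Cartan plane $\lan{f,v_1}\bmod\fr q$.

Suppose the image of $\s^0$ is $\lan{e,v_2,v_3}$. Then $\s$ is transitive. The bracket of the lifts of $e$ and $f$ to $\s^0$ and $\s^{-1}$ lies in $\s^{-1}$ and projects to $\fr q$. So it lies in $\s^0$, although it has a component along $h$. This is a contradiction.

After a conjugation we thus have $h+c\in\s^0$ with $c\in\kk$. This element has $\alpha=-1$ and $\beta=1$. So $\s$ is transitive, $r=6$, and by (\ref{W}) the weights on $\s^0$ are $0,2,3$. Therefore
$$\s^0=\lan{h+c,v_2,v_3},\qquad\s^{-1}=\s^0+\lan{f,v_1}.$$
For $m=2$ we have $c\ne0$, because $\s^{-1}$ generates $\s$. So for each $m$ there is at most one such distribution.

\smallskip
{\em Step 6: it is (\ref{EX}).}
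The Legendrian curve in $\mathbb P^3$ defined by $z(x)$ has homogeneous coordinates $1,x,z_1,xz_1-2z$. They form a basis of solutions of $(u''/z_3)''=0$. This equation has semi-invariant $P_2=\frac13z_5/z_3-\frac5{12}w^2$, where $w=z_4/z_3$. The canonical projective parameters $t$ on the curve \cite{W} are the solutions of
$$\frac{t'''}{t'}-\frac32\Bigl(\frac{t''}{t'}\Bigr)^2=\frac65P_2=\frac{2z_5}{5z_3}-\frac{w^2}2 .$$
This relation is therefore $\fr{sp}(4,\R)$-invariant. For $\sigma=5\log|t'|-2\log|z_3|$ it reads $10\sigma''=\sigma'^2+4\sigma'w-w^2$.

Taking $y=\sigma'$ or $y=\sigma$ we get (\ref{EX}), with the extra symmetry $\p_y$ for $m=2$. So (\ref{EX}) has at least $m+9$ symmetries. It is not flat, since $\fr{sp}_4\not\subset\fr t_{m,4}$. Nor can $\N$ lie in the radical, since $\s$ would then be solvable. Thus (\ref{EX}) is the distribution of Step 5.
\end{proof}

From now on $\N$ is nilpotent. Its orbits are hypersurfaces transversal to $\Delta$, and $\dim\s/\N\le2$.

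\begin{lem}\label{L2}
If $\fr c\subset\N$ is an ideal with $\gr\fr c=\fr y$, then $\fr c$ is central in $\N$ and $\N/\fr c$ is Abelian.
\end{lem}

\begin{proof}
Let $(A,B)$ be $(\fr c,0)$ or $(\N,\fr c)$. We must show that $[\N,A]\subset B$. Define
$$A_1=\{a\in A:[\N,a]\subset B\},\qquad A_2=\{a\in A:[\N,a]\subset A_1\}.$$
The module $\gr A/\gr B$ is a single chain for $\ad_X$. By Lemma \ref{L}, at a generic $q$ its submodule $\gr A_1/\gr B$ consists of all elements of degree less than some $i$. This means that $A=A_1+A\cap\s^i_q$ and $A_1\cap\s^i_q\subset B$. Hence
$$[\xi_q,A_2]\subset B+[\xi_q,A_2\cap\s_q^i]\subset B+A_1\cap\s^i_q\subset B.$$
The $\xi_q$ span $\N$, so $A_2=A_1$. As $\N$ is nilpotent, $A_1=A$.
\end{proof}

\section{Normal forms}\label{S4}

For a function $\phi(x)$ put $\p_\phi=\sum_j\phi^{(j)}\p_{z_j}$.

\subsection{Proof of Theorem \ref{T2}}
The flat model has the form (\ref{LQ}). The cases (a) and (b) exclude each other, since $\dim\kk=m$ in the first and $\dim\kk=m-1$ in the second. Sharpness is shown in Example 3 below. So we may assume that $\E$ is non-flat and $\N$ is nilpotent.

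Let $\bar\N$ be the projection of $\N$ to $J^1$. Choose contact coordinates in which a nonzero central element of $\bar\N$ is $\p_z$. The generating functions of $\bar\N$ then depend on $(x,z_1)$ only, and their bracket is the Poisson bracket. By nilpotency, one of them is nonconstant and has constant brackets with all the others. We take it as the new coordinate $x$.

Now all generating functions have the form $cz_1+\phi(x)$ with $c\in\R$. The constant $c$ vanishes for any field that has a zero, so it vanishes for all $\xi_q$. Thus $\bar\N=\{\phi(x)\p_z:\phi\in V\}$ for some space of functions $V$. The fields $\p_\phi$ are transitive on the fibers of $J^n\to\R$, because the orbits of $\N$ are hypersurfaces.

In particular $[\N,\N]\subset\kk$. Since $\gr[\N,\N]\supset\fr y$, we get $\kk=[\N,\N]$ and $\gr\kk=\fr y$. By Lemma \ref{L2}, $\kk$ is central in $\N$.

Change $y$ as in (B) so that $\p_y\in\kk$. All elements of $\N$ then have the form $\phi(x)\p_z+\eta_\phi(x,z,\dots,z_{n-m})\p_y$. Those in $\kk$ commute with every $\p_\phi$, so they are $\psi(x)\p_y$. The functions $\psi$ form the kernel of a monic linear operator $L$ of order $m$, and the equation becomes $Ly=G(x,z,\dots,z_n)$.

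Since $[\N,\N]=\kk$, the expressions $\p_\phi\eta_{\chi}-\p_\chi\eta_\phi$ depend on $x$ only. Pick $\phi_0,\dots,\phi_{n-m}\in V$ with nonzero Wronskian. There are linear coordinates $u_a$ on the fibers of $J^{n-m}\to\R$ with $\p_{\phi_a}=\p/\p u_a$. On each fiber the form $\sum\eta_{\phi_a}du_a$ has constant differential. So a substitution $y\mapsto y-c(x,u)$ makes every $\eta_{\phi_a}$ linear in $u$. Then $\p_{\phi_a}\eta_\phi$ depends on $x$ only, so every $\eta_\phi$ is affine in $u$.

The invariance of the equation means that $\p_\phi G=L\eta_\phi$ for $\phi\in V$. Thus all first derivatives of $G$ in $z,\dots,z_n$ are affine, and we have (\ref{LQ}).

For $m=1$, rescale $y$ to get $L=D$, and shift $z$ by a solution of the Euler--Lagrange equation of $G$. The part of $G$ of degree $\le1$ becomes a total derivative. Modulo total derivatives the quadratic part is diagonal. Total derivatives are absorbed by a change of $y$. \qed

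\subsection{Shifts}\label{S42}
Consider an equation $Ly=Q$ of type (\ref{LQ}), with $Q$ a quadratic form in $z,\dots,z_n$. It has the symmetry $R=z\p_z+2y\p_y$. Let $V$ be the space of $\phi$ such that $\p_\phi Q=L\eta$ for some function $\eta$ of $x$ and the jets of $z$. By division of linear differential operators, $\phi\in V$ if and only if $\psi\,\p_\phi Q$ is a total derivative for all $\psi\in\ker L^*$. In this case $\eta$ is linear modulo $\ker L$.

The symmetries $\phi\p_z+\eta\p_y$ form an algebra $\N_0$ of dimension $m+\dim V$. In the flat case we put $\N=\n$.

\begin{lem}\label{L3}
If $\dim V>n$ and $\dim\s\ge m+n+5$, then $\N=\N_0$.
\end{lem}

\begin{proof}
Near a generic point $p$ the algebra $\N_0$ is transitive on the hypersurfaces $x=\op{const}$. So some $R'\in R+\N_0$ vanishes at $p$. It preserves $x$, so its symbol has $\alpha=0$, and $\ad R'$ is nilpotent on $\s/\N$. On $\N_0$ its eigenvalues are $-1$ and $-2$. Hence $\N_0\subset\N$.

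The two algebras have the same orbits, so $\N$ preserves $x$. Its projection to $J^1$ is Abelian and contains a nonzero field $\phi(x)\p_z$, so it consists of such fields. Finally, $\N$ commutes with $\kk$, so its $\p_y$-components do not involve $y$.
\end{proof}

For $y'=\sum c_j(x)z_j^2$ we have $V=\ker P$, where $P=\sum(-1)^jD^jc_jD^j$. Thus $\N_0$ and $R$ give $2n+2$ symmetries.

\subsection{Distributions with at least $2N-3$ symmetries}\label{S43}
Here we prove the first claim of Theorem \ref{T3}. Equation (\ref{CC}) has the additional symmetry $\p_x$, and so at least $2n+3=2N-3$ symmetries.

Conversely, let $\dim\s\ge2n+3$. By Proposition \ref{P2} the Carnot algebra is $\fr f_{1,n}$. The flat case is clear, so assume (G). The center $\fr c$ of $\N$ is nonzero and $\gr\fr c$ is central in $\n$. Hence $\gr\fr c=\fr y$, and $\N/\fr c$ is Abelian by Lemma \ref{L2}.

The quotient by the flow of $\fr c$ carries a rank 2 distribution $\bar\Delta$ with $\op{rank}\bar\Delta_i=i+1$. The intersection of $\bar\Delta_i$ with the orbits of $\N/\fr c$ has corank 1 in $\bar\Delta_i$. It is invariant under an Abelian algebra transitive on those orbits, so it is involutive. Therefore the weak and strong derived flags of $\bar\Delta$ coincide. By the von Weber--Cartan theorem (see \cite{AK}), $\bar\Delta$ is the Cartan distribution of $J^n$.

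Writing $\fr c=\lan{\p_y}$, we get $\Delta=\lan{D+F\p_y,\ \p_{z_n}+F_1\p_y}$ with $F,F_1$ functions on $J^n$. A shift of $y$ removes $F_1$. So $\Delta$ comes from an equation (\ref{E}) with $m=1$. By Theorem \ref{T2} we may take it to be $y'=\sum c_j(x)z_j^2$, since (\ref{EX}) has only $2n+2$ symmetries.

By Proposition \ref{P1}, $\s$ is transitive, and by Lemma \ref{L3} it normalizes $\N_0$. So some symmetry projects to $a(x)\p_x+(b(x)z+c(x))\p_z$ with $a\ne0$, and
\begin{equation}\label{OP}
\text{the operator }\ a\p_x-b\ \text{ preserves }\ V=\ker P .
\end{equation}
Change $x$ and rescale $z$ so that this operator becomes $\p_x$, and diagonalize the equation again. Then
$$P=(-1)^n\bigl(c_nD^{2n}+nc_n'D^{2n-1}+\dots\bigr)$$
is $c_n(x)$ times an operator with constant coefficients. So $c_n'/c_n$ is constant, and after multiplying $z$ by an exponential $P$ has constant coefficients. The $c_j$ are determined by $P$, so they are constant too. Rescaling $y$ gives (\ref{CC}). \qed

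\section{Realization of the dimensions}\label{S5}

In the first three examples we use the shifts $x^i\p_y$ ($i<m$) and $x^j\p_z$ ($j<n$), and the scaling $T=x\p_x+my\p_y+nz\p_z$.

\smallskip
{\bf Example 1: dimensions $0,\dots,m+n$.}
For $0\le a\le m$ and $0\le b\le n$ take
$$F=z_n^7+z_n^5+xz_n^4+y_az_n^3+z_bz_n^2,$$
omitting the term with $y_a$ if $a=m$ and the term with $z_b$ if $b=n$. By (\ref{AF}) the symmetry condition is a polynomial identity in $z_n$. The coefficients of $z_n^{13},z_n^7,z_n^6,z_n^5$ give $A'=0$, $C=7A$, $B=0$, $C=5A$. So $A=C=0$, and the remaining coefficients give $\delta x=\delta y_a=\delta z_b=0$.

Hence $D^a\delta y=D^b\delta z=0$. The symmetries are the shifts with $i<a$ and $j<b$, and $\dim\s=a+b$.

\smallskip
{\bf Example 2: dimensions $m+n+1$ and $m+n+2$.}
Take $F=e^{\lambda x}(z_n^7+z_n^5)$ with $\lambda\in\{0,1\}$. The same computation gives $\delta z_n=0$. So $\s$ is intransitive and $Z_n\notin\h$. By (ii) and Lemma \ref{L}, $\h_1=0$, $Z_{n+1}\notin\h$, and all elements of $\h_0$ have $\beta=0$. Thus $\dim\s^0\le1$ and $\dim\s\le m+n+2$. For $\lambda=0$ this bound is attained by the shifts, $\p_x$ and $T$.

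For $\lambda=1$ the shifts and $\zeta=\p_x+y\p_y$ give $m+n+1$ symmetries. Suppose there is one more. Then an element of $\s^0$ has $\alpha=1$ and $\beta=0$. By (\ref{W}) its eigenvalues on $\s$ are positive, apart from a simple zero. So $\s$ is the semidirect sum of this element and a nilpotent ideal, and every inner derivation is nilpotent or has zero as a simple eigenvalue. But $[\zeta,\p_y]=-\p_y$ and $[\zeta,\p_z]=[\zeta,\zeta]=0$. Hence $\dim\s=m+n+1$.

\smallskip
{\bf Example 3: dimensions $m+n+3$ and $m+n+4$.}
Take $F=z_n^c$ on $z_n>0$. The shifts, $\p_x$, $T$ and $R_c=z\p_z+cy\p_y$ span a transitive algebra of dimension $m+n+3$.

Let $m=n$ and $c=3$. The equation is not flat, since a cubic is not an affine image of a parabola. So $\dim\s=2n+3$ by \cite{AK}. The value $m+n+4$ is given by the flat model.

Let $m<n$ and $c\notin\{0,1,2\}$. Then $F_{z_nz_nz_n}\ne0$, so the equation is of neither type in Theorem \ref{T2}, and $\dim\s\le m+n+4$. For $c=\frac{m+1}{n+1}$ equality holds, because of the symmetry
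$$x^2\p_x+(m-1)xy\p_y+(n-1)xz\p_z .$$

We claim that $\dim\s=m+n+3$ for $c=3$. Suppose not, and work at a zero of $T$. Then $\dim\s^0=2$, so $\h_1=0$ by (ii). The symbol of $T$ has $\alpha=-1$, $\beta=0$, and its centralizer in $\fr a\oplus\lan{Z_{n+1}}$ is a plane containing $E$. By (i), $\h_0$ is not this plane, so $Z_{n+1}\in\h_0$.

Thus there is one more symmetry $\zeta$, with symbol $Z_{n+1}$. It spans the eigenspace of $\ad T$ with eigenvalue $1$, so $[R_c,\zeta]=\mu\zeta$ for some $\mu$. Its bracket with an element of $T$-weight $-1$ and symbol $X$ is a nonzero element $uT+vR_c$. The $R_c$-weights on the space of $T$-weight $-1$ are $0,-1,-c$, so $\mu\in\{0,1,c\}$. A commutator is traceless on $\kk$ and on $\s/\kk$, whence
$$\tfrac{m(m+1)}2\,u+mc\,v=0,\qquad\tfrac{n(n+1)}2\,u+(n-\mu)\,v=0 .$$
This gives $c=\frac{(m+1)(n-\mu)}{n(n+1)}<1$, a contradiction.

\smallskip
{\bf Example 4: dimensions $m+n+5,\dots,2n+3$.}
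Let $n\ge m+2$ and $3\le j\le n-m+1$; for $m=1$ take only $j=n$. Fix an irrational $t$. Let $U\subset\R$ consist of $t,t+1,\dots,t+m+j-2$ and further numbers, $n$ in all, with no other two elements differing by 1. Consider
$$Ly=(Mz)^2,\qquad L=\prod_{i=0}^{m-1}(D-i),\quad M=\prod_{\nu\in U}(D-\nu).$$
Here $\phi\in V$ if and only if $M^*(e^{-ix}M\phi)=0$ for $0\le i<m$. This means that $M\phi\in\lan{e^{-\nu x}:\nu=t,\dots,t+j-1}$. So $\dim V=n+j$, and $\N_0,\p_x,R$ give $m+n+j+2$ symmetries. By Lemma \ref{L3}, $\N=\N_0$.

To see that the equation is not flat we use the test from \cite{DZ2}. Every element of $\fr t_{m,n}$ acts on $\n/\fr y$ with eigenvalues in arithmetic progression. But the eigenvalues of $\p_x$ on $V$ include $t$, $t+1$ and $-t$, and $t$ is irrational. Therefore $\dim\s/\N\le2$ and $\dim\s=m+n+j+2$.

\smallskip
{\bf Example 5: dimension $2n+2$ for $m=1$.}
Take $y'=z_n^2+e^xz^2$, so that $P=(-1)^nD^{2n}+e^x$. If there were more than $2n+2$ symmetries, (\ref{OP}) would hold with $a\ne0$; the argument given there applies in the flat case too. Then $P\circ(aD-b)=(aD-\tilde b)\circ P$ for some function $\tilde b$. Comparing coefficients gives $\tilde b=b-2na'$, $2b'=(2n-1)a''$, $a'''=0$ and $a+2na'=0$. So $a=0$, a contradiction.

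\smallskip
{\bf Proof of Theorem \ref{T1}.}
Examples 1--3 give all values up to $m+n+4$. For $m>1$, Example 4 and the flat model give the remaining values up to $2n+4$, which is the maximum by \cite{AK}.

For $m=1$ the values $2n+2$, $2n+3$ and $2n+5$ are given by Examples 5 and 4 and the flat model. Conversely, let $\dim\s\ge n+6$. By Theorem \ref{T2} and Section \ref{S42}, $\dim\s\ge2n+2$. By Proposition \ref{P1}, either $\dim\s\le2n+3$ or the equation is flat. \qed

\smallskip
{\bf End of the proof of Theorem \ref{T3}.}
By Section \ref{S43} and Theorem \ref{T1} with $m=1$, the values that are at least $2N-3$ are exactly $2N-3$ and $2N-1$. Theorem \ref{T1} with $(m,n)=(2,N-4)$ gives all the values $0,\dots,2N-4$. \qed

\begin{thebibliography}{DZ2}

\bibitem[AK]{AK} I.\,Anderson, B.\,Kruglikov, {\em Rank 2 distributions of Monge equations: symmetries, equivalences, extensions}, Adv. Math. {\bf 228} (2011), 1435--1465.

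\bibitem[B]{B} A.\,Bella\"iche, {\em The tangent space in sub-Riemannian geometry}, in: Sub-Riemannian Geometry, Progr. Math. {\bf 144}, Birkh\"auser (1996), 1--78.

\bibitem[C]{C} E.\,Cartan, {\em Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole Norm. Sup. {\bf 27} (1910), 109--192.

\bibitem[DaZ]{DaZ} N.\,Day, I.\,Zelenko, {\em Canonical frames for bracket generating rank 2 distributions which are not Goursat}, arXiv:2508.09307.

\bibitem[DK]{DK} B.\,Doubrov, B.\,Komrakov, {\em Contact Lie algebras of vector fields on the plane}, Geom. Topol. {\bf 3} (1999), 1--20.

\bibitem[DZ1]{DZ1} B.\,Doubrov, I.\,Zelenko, {\em On local geometry of nonholonomic rank 2 distributions}, J. London Math. Soc. {\bf 80} (2009), 545--566.

\bibitem[DZ2]{DZ2} B.\,Doubrov, I.\,Zelenko, {\em Geometry of rank 2 distributions with nonzero Wilczynski invariants and affine control systems with one input}, arXiv:1301.2797.

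\bibitem[K1]{K1} B.\,Kruglikov, {\em Finite-dimensionality in Tanaka theory}, Ann. Inst. H.\,Poincar\'e Anal. Non Lin\'eaire {\bf 28} (2011), 75--90; arXiv:1002.0803.

\bibitem[K2]{K2} B.\,Kruglikov, {\em The gap phenomenon in the dimension study of finite type systems}, Cent. Eur. J. Math. {\bf 10} (2012), 1605--1618; arXiv:1111.6315.

\bibitem[K3]{K3} B.\,Kruglikov, {\em Prolongation rigidity of sub-free Lie algebras}, arXiv:2603.01643; {\em On CR manifolds of CR dimension 1}, arXiv:2603.21441.

\bibitem[KT]{KT} B.\,Kruglikov, D.\,The, {\em The gap phenomenon in parabolic geometries}, J. Reine Angew. Math. {\bf 723} (2017), 153--215.

\bibitem[MN]{MN} C.\,Medori, M.\,Nacinovich, {\em Levi-Tanaka algebras and homogeneous CR manifolds}, Compositio Math. {\bf 109} (1997), 195--250.

\bibitem[O]{O} P.\,Olver, {\em Equivalence, Invariants, and Symmetry}, Cambridge Univ. Press (1995).

\bibitem[T]{T} N.\,Tanaka, {\em On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. {\bf 10} (1970), 1--82.

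\bibitem[W]{W} E.\,J.\,Wilczynski, {\em Projective Differential Geometry of Curves and Ruled Surfaces}, Teubner (1906).

\end{thebibliography}

\end{document}
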